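\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\wt{\operatorname{wt}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Haj\'os's quasi-periodicity conjecture and the existence of cyclic Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haj\'os conjectured that every factorization of a finite Abelian group into two subsets is
quasi-periodic. Sands \cite{sands} found a counterexample in $\ZZ_{25}\times\ZZ_5$, which left
the problem of deciding in which groups the conjecture is true. We solve this problem for all
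groups of order prime to 6: the conjecture holds if and only if the group has a non-trivial
cyclic Sylow subgroup, or is isomorphic to $\ZZ_p^2$ or $\ZZ_p^3$. The counterexamples are
assembled from several incompatible complements of a single tile.

The positive half is proved for groups of arbitrary order. When the order is divisible by 2 or
3 there are further exceptional groups, and we do not determine them.
\end{abstract}

\section{Introduction}

We begin with the notation and the background of the problem. Throughout, $G$ is a non-trivial
finite Abelian group and $\ZZ_n$ is the cyclic group of order $n$. Only primes dividing $|G|$
are considered when we speak of Sylow subgroups. The \emph{socle} of $G$ is the subgroup
generated by the elements of prime order. We put
$\Hat f(\xi)=\sum_x f(x)\overline{\xi(x)}$, write $\chi_B$ for the indicator function of
$B\subset G$, and set $Z_B:=\{\xi\in\Hat G:\Hat\chi_B(\xi)=0\}$.

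\begin{definition}
Two sets $A,B\subset G$ form a \emph{factorization}, written $G=A\oplus B$, if each element of
$G$ is uniquely of the form $a+b$ with $a\in A$, $b\in B$. We then call $B$ a
\emph{complement} of the tile $A$.
\end{definition}

An equivalent condition is that $|A|\,|B|=|G|$ and $Z_A\cup Z_B=\Hat G\setminus\{0\}$.
Haj\'os discovered that it is possible for neither factor to be periodic, and proposed the
following weaker property \cite{hajos}.

\begin{definition}
The factorization $G=A\oplus B$ is \emph{quasi-periodic} if there is a subgroup $H\ne\{0\}$
and a partition of one of the factors, say $A=\bigcup_{y\in H}A_y$, such that
$A_y+B=A_0+B+y$ for all $y\in H$. Otherwise we call the factorization \emph{wild}. A group is
\emph{wild} if it has a wild factorization.
\end{definition}

Haj\'os's conjecture was that every factorization is quasi-periodic. Sands \cite{sands} showed
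in 1974 that $\ZZ_{25}\times\ZZ_5$ is wild. For later work and partial positive results we
refer to Steinberger \cite{stein} and to the book \cite{szabosands}. The question was left
open even for cyclic groups, where a weaker property is listed as unknown in \cite{banakh}. We
are not aware of an earlier description of the wild groups, even among the $p$-groups.

Our aim is to give such a description when $|G|$ is prime to 6. We will show that \emph{such a
group is wild exactly when none of its Sylow subgroups is cyclic and it is not of the form
$\ZZ_p^2$ or $\ZZ_p^3$} (Theorem \ref{main}).

The two exceptional families are explained by the next result. The case $r=2$ is a classical
theorem of R\'edei. The case $r=3$ was conjectured by him and has recently been proved by
Deng, Li and Zhang.

\begin{theorem}[\cite{redei}; {\cite[Theorem 1.2]{dlz}}]\label{thm:redei}
Let $p$ be a prime and $r\in\{2,3\}$. If $\ZZ_p^r=A\oplus B$ and $0\in A\cap B$, then $A$ or
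$B$ is contained in a proper subgroup.
\end{theorem}

If, say, $B$ lies in the kernel of a linear functional $\lambda\ne0$, choose $h$ with
$\lambda(h)=1$ and put $A_{th}:=A\cap\lambda^{-1}(t)$. Then $A_{th}+B=\lambda^{-1}(t)$, so the
factorization is quasi-periodic with $H=\langle h\rangle$. Translating the factors does not
affect quasi-periodicity, and we obtain:

\begin{corollary}\label{cor:small}
The groups $\ZZ_p^2$ and $\ZZ_p^3$ are not wild.
\end{corollary}

Theorem \ref{thm:redei} will not be used again.

\begin{remark}
The same argument shows that a wild factorization of $\ZZ_p^n$ has \emph{full rank}, i.e.,
neither factor lies in a coset of a proper subgroup. Full rank factorizations were constructed
by Fraser and Gordon \cite{fg}, Szab\'o \cite{szabo} and Dinitz \cite{dinitz}, and we will
borrow from their methods. In general, however, full rank does not make a factorization wild.
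Szab\'o's examples include cyclic groups, and there Theorem \ref{cyclic} below applies.
\end{remark}

\section{The equivalence of quasi-periodicity and colourability}

Let $G=A\oplus B$. For $x\in G$ let $\alpha(x)$ be the element of $A$ for which
$x\in\alpha(x)+B$.

\begin{definition}
Let $h\in G$ have prime order $p$. A map $c:A\to\ZZ_p$ is an \emph{$h$-colouring} of $A$ if
$c(\alpha(x+h))=c(\alpha(x))+1$ for all $x\in G$. Colourings of $B$ are defined symmetrically.
\end{definition}

Writing $x=a+b$ and $x+th=\tilde a+\tilde b$, we see that $c$ is an $h$-colouring if and only
if
\begin{equation}\label{col}
a+th-\tilde a\in B-B\quad\Longrightarrow\quad c(\tilde a)=c(a)+t
\qquad(a,\tilde a\in A,\ t\in\ZZ_p),
\end{equation}
and that it suffices to require this for $t=1$.

\begin{proposition}\label{equi}
A factorization is quasi-periodic if and only if one of its factors has an $h$-colouring for
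some $h$ of prime order.
\end{proposition}
\begin{proof}
Given an $h$-colouring $c$ of $A$, take $H=\langle h\rangle$ and $A_{th}=c^{-1}(t)$.

Conversely, let $A=\bigcup_{y\in H}A_y$ be as in the definition. Choose $h\in H$ of prime
order $p$, and a map $\gamma:H\to\ZZ_p$ with $\gamma(y+h)=\gamma(y)+1$. Put $c=\gamma(y)$ on
$A_y$. Since $x\in A_y+B$ implies $x+h\in A_{y+h}+B$, this is an $h$-colouring.
\end{proof}

To exclude colourings it helps to enlarge the set $B-B$ in \eqref{col}. Define
$$
D(B):=\bigcup\bigl\{B^*-B^*:\ B^*\subset G,\ |B^*|=|B|,\ Z_{B^*}\supset Z_B\bigr\}.
$$
The next lemma is a version for colourings of the classical technique of replacing factors
(see \cite{szabosands}).

\begin{lemma}\label{replace}
For an $h$-colouring of $A$, the implication \eqref{col} remains true with $D(B)$ in place of
$B-B$. The set $D(B)$ is invariant under multiplication by integers prime to $|G|$.
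\end{lemma}
\begin{proof}
Let $\omega=e^{2\pi i/p}$, and let $u$ be equal to $\omega^c$ on $A$ and to 0 elsewhere. Then
$u*\chi_B=\omega^{c\circ\alpha}$. Hence $c$ is an $h$-colouring if and only if
$\Hat u(\xi)\Hat\chi_B(\xi)=0$ whenever $\xi(h)\ne\omega$. This condition and the Fourier
condition for a factorization both pass from $B$ to $B^*$, which proves the first statement.
If $m$ is prime to $|G|$, then $\Hat\chi_{mB^*}(\xi)$ is a Galois conjugate of
$\Hat\chi_{B^*}(\xi)$. Thus $Z_{mB^*}=Z_{B^*}$, which proves the second.
\end{proof}

We also need two ways of passing to larger groups.

\begin{lemma}\label{larger}
\begin{enumerate}[(i)]
\item If the socle of $G$ is wild, then $G$ is wild.
\item If $G_1$ and $G_2$ are wild, then $G_1\times G_2$ is wild.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $A\oplus B$ be a wild factorization of the socle, and let $R\ni0$ be a set of
representatives of its cosets. Then $G=A\oplus(B+R)$. Every element of prime order is in the
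socle, so by \eqref{col} a colouring of either factor would restrict to a colouring for
$A\oplus B$.

(ii) Let $G_i=A_i\oplus B_i$ be wild, and consider $(A_1\times A_2)\oplus(B_1\times B_2)$. By
symmetry it is enough to exclude an $(h_1,h_2)$-colouring $c$ of $A_1\times A_2$, where
$(h_1,h_2)$ has prime order $p$ and $h_2\ne0$.

Draw an arc from $a\in A_1$ to $\tilde a\in A_1$ if $a+h_1-\tilde a\in B_1-B_1$. We claim that
there is a closed directed walk $a_0,a_1,\dots,a_n=a_0$ with $p\nmid n$. If $h_1=0$, take a
loop. Let $h_1\ne0$. Every arc has the form $\alpha(x)\to\alpha(x+h_1)$ and so lies on a closed
walk. Hence the components of the graph are strongly connected. If the claim failed, then the
length \emph{mod} $p$ of a walk to $a$ from a fixed vertex of its component would be well
defined, and would be an $h_1$-colouring of $A_1$. This proves the claim.

Now \eqref{col} shows that $a\mapsto n^{-1}\sum_{i=0}^{n-1}c(a_i,a)$ is an $h_2$-colouring of
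$A_2$, a contradiction.
\end{proof}

\section{Groups with a cyclic Sylow subgroup}

In this section there is no restriction on $|G|$. We will colour one of the factors by the
leading $p$-adic digit of its cyclic coordinate, and verify the colouring in characteristic
$p$. Reduction of tiling identities \emph{mod} $p$ is familiar from the proof of Tijdeman's
dilation theorem in \cite{covmey}, and it is also used in Prajapati's recent proof of the
Coven--Meyerowitz conjecture \cite{praj}. For cyclic groups, the way in which cosets of a
subgroup of prime order are divided between the two factors was studied by {\L}aba and Londner
\cite{ll} under the name of splitting. The case of a Sylow subgroup of prime order follows
easily from dilation, and we do not claim it as new.

\begin{theorem}\label{cyclic}
If $G$ has a cyclic Sylow subgroup, then every factorization of $G$ is quasi-periodic.
\end{theorem}
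\begin{proof}
Let $G=\ZZ_q\times G'=A\oplus B$, where $q>1$ is a power of the prime $p$ and $p\nmid|G'|$.
Write the elements of $G$ as $(x,y)$ with $0\le x<q$. Put $s=q/p$, $h=(s,0)$ and
$c(x,y)=\binom xs\bmod p$.

Let $\FF$ be an algebraic closure of the field of $p$ elements. For $f:G\to\FF$ and a
homomorphism $\psi:G'\to\FF^*$ define
$$
f_\psi:=\sum_{(x,y)\in G}f(x,y)\psi(y)X^x\in\FF[X].
$$
As $p\nmid|G'|$, these polynomials determine $f$. With $Y:=X-1$ we have
$$
X^s-1=Y^s,\qquad X^q-1=Y^q,\qquad 1+X+\dots+X^{q-1}=Y^{q-1}.
$$
In particular $(f*g)_\psi\equiv f_\psi g_\psi\pmod{Y^q}$. Let $A_\psi$ and $B_\psi$ be the
polynomials belonging to $\chi_A$ and $\chi_B$. The identity $\chi_A*\chi_B=1$ becomes
\begin{equation}\label{prod}
A_1B_1\equiv|G'|\,Y^{q-1},\qquad A_\psi B_\psi\equiv0\quad(\psi\ne1)\pmod{Y^q}.
\end{equation}

Let $\Delta$ be the linear operator on $\FF[X]$ with $\Delta X^x=\binom xsX^x$. Thus
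$\Delta P$ is $X^s$ times the coefficient of $W^s$ in $P(X+W)$, and consequently
$Y^s\Delta Y^m=\binom msX^sY^m$. It follows that if $P$ is divisible by $Y^m$, then
\begin{equation}\label{hasse}
Y^s\Delta P\equiv\binom ms P\pmod{Y^{m+1}}.
\end{equation}

Consider $g(z):=c(\alpha(z-h))-c(\alpha(z))$. Since $c\circ\alpha=(c\chi_A)*\chi_B$, we have
$$
g_\psi\equiv Y^s(\Delta A_\psi)B_\psi\pmod{Y^q}.
$$
This vanishes if $A_\psi$ or $B_\psi$ is zero. Otherwise let $Y^{m(\psi)}$ and $Y^{n(\psi)}$ be
the exact powers of $Y$ dividing them. By \eqref{prod} we have $m(\psi)+n(\psi)\ge q-1$, with
equality for $\psi=1$. Therefore \eqref{hasse} gives
$$
g_\psi\equiv\binom{m(\psi)}{s}A_\psi B_\psi\pmod{Y^q}.
$$
Comparing this with \eqref{prod}, we find that $g$ is the constant function
$\kappa:=\binom{m(1)}s$.

By Lucas's theorem, $\binom{m(1)}s$ and $\binom{n(1)}s$ are congruent \emph{mod} $p$ to
$\lfloor m(1)/s\rfloor$ and $\lfloor n(1)/s\rfloor$. These two digits add up to $p-1$, because
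$m(1)+n(1)=q-1$. After interchanging $A$ and $B$ if necessary, we may thus assume that
$\kappa\ne0$ in $\ZZ_p$. Then $-\kappa^{-1}c$ is an $h$-colouring of $A$.
\end{proof}

\section{A tile with incompatible complements}

Let $p\ge5$ be a prime, $r\ge2$ and $K=\ZZ_p^r$. Denote the standard basis by $e_1,\dots,e_r$
and the axes by $L_j=\langle e_j\rangle$. The \emph{weight} $\wt(x)$ is the number of non-zero
coordinates of $x$. Let $\phi$ be the permutation of $\ZZ_p$ which interchanges 0 and 1 and
fixes everything else. All our examples are built from the set
$$
T:=\{x\in K:\ x_1=\phi(x_2)+\dots+\phi(x_r)\}.
$$
Any $r-1$ coordinates of a point of $T$ can be prescribed and determine the remaining one, so
$K=T\oplus L_j$ for every $j$. (Permuting the symbols of a linear code to get a non-linear
factor is the device of Fraser and Gordon \cite{fg}.) The two properties of $T$ proved below
will exclude colourings of the second and of the first factor, respectively.

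\begin{lemma}\label{weight}
The set $T$ has no non-zero period. If $d\in K$ and $\wt(d)\ne1$, then there is a hyperplane
$T^*$ through $0$ and $d$ with $Z_{T^*}\supset Z_T$.
\end{lemma}
\begin{proof}
With $\omega=e^{2\pi i/p}$ we have $\Hat\chi_T(-\xi)=\prod_{j=2}^rS(\xi_1,\xi_j)$, where
$$
S(u,v)=\sum_{y\in\ZZ_p}\omega^{u\phi(y)+vy}
=\sum_{y\in\ZZ_p}\omega^{(u+v)y}-(1-\omega^u)(1-\omega^v).
$$
The sum on the right is 0 or $p$. For $u,v\ne0$ the term subtracted from it is non-zero and
has modulus at most $4<p$. Hence $\Hat\chi_T(\xi)\ne0$ whenever all coordinates of $\xi$ are
non-zero. These $\xi$ span $\Hat K$, so $T$ has no non-zero period. If $\wt(d)\ne1$, we can
choose such a $\xi$ orthogonal to $d$ and take $T^*=\xi^\perp$.
\end{proof}

For $h\in K\setminus\{0\}$ put
$$
E_h:=\{a\in T:\ a+\langle h\rangle\subset T\}.
$$
By the lemma, $E_h\ne T$.

\begin{proposition}\label{incomp}
Let $h\in K\setminus\{0\}$. There is no map $c:T\to\ZZ_p$ such that
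\begin{equation}\label{axes}
a+th-\tilde a\in L_1\cup\dots\cup L_r\quad\Longrightarrow\quad c(\tilde a)=c(a)+t.
\end{equation}
In other words, no $h$-colouring of $T$ serves for all the complements $L_j$.
\end{proposition}
\begin{proof}
Suppose that $c$ exists. Taking $\tilde a=a$ and $t=1$ shows that $h\notin L_1$, so
$J:=\{j\ge2:h_j\ne0\}$ is not empty.

Fix $j\in J$ and $a\in T$. For $y\in\ZZ_p$ let $a(y)$ be the point of $T$ which has $j$th
coordinate $y$ and agrees with $a$ outside the coordinates 1 and $j$. We first prove that
\begin{quote}
$(*)$ at most one of the points $a(y)$ lies in $E_h$, and $c$ is constant on those which do
not.
\end{quote}
Put
$$
\lambda_t:=\sum_{k\ne1,j}\bigl(\phi(a_k+th_k)-\phi(a_k)\bigr)-th_1.
$$
Start from $a(y)$, add $th$ and return to $T$ along $L_1$. Then subtract $th$ and return to
$T$ along $L_j$. We arrive at the point $a(y')$ given by
$$
\phi(y')=\phi(y+th_j)+\lambda_t,
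$$
and $c(a(y'))=c(a(y))$ by \eqref{axes}. Hence every non-empty level set $U$ of the function
$y\mapsto c(a(y))$ satisfies
\begin{equation}\label{level}
\phi(U)=\phi(U+th_j)+\lambda_t\qquad(t\in\ZZ_p).
\end{equation}
So the sets $\phi(U+s)$, $s\in\ZZ_p$, are translates of one another. As $p$ is odd, some
$U+s$ contains both or neither of 0 and 1, and for this $s$ we have $\phi(U+s)=U+s$. The
family of translates of $U$ is therefore invariant under $\phi$. Since $\phi$ and the
translations generate the symmetric group, this family consists of all sets of size $|U|$.
Thus $\binom p{|U|}\le p$, that is, $|U|=1$ or $|U|\ge p-1$.

By the definition of $T$, the point $a(y)$ lies in $E_h$ exactly when
$\phi(y)=\phi(y+th_j)+\lambda_t$ for all $t$. By \eqref{level}, every one-element level set
gives such a point. If two different values $y,y'$ gave such points, then
$\phi(y+s)-\phi(y'+s)$ would not depend on $s$, and $\phi$ would be affine. This is false,
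because $\phi$ has $p-2\ge2$ fixed points and is not the identity. There is at most one level
set of size at least $p-1$, so $(*)$ follows.

Now fix the coordinates $x_k$ with $k\ge2$, $k\notin J$, and identify the corresponding part
of $T$ with $\ZZ_p^J$. By $(*)$, every axis-parallel line of $\ZZ_p^J$ meets $E_h$ at most
once, and $c$ is constant on the rest of the line. We deduce by induction on the dimension
that $c$ is constant on $\ZZ_p^J\setminus E_h$. Indeed, for $|J|\ge2$ the set $E_h$ occupies at
most a fraction $1/p<1/2$ of each coordinate hyperplane. Hence any two parallel coordinate
hyperplanes are joined by an axis-parallel line which meets both of them outside $E_h$.

Finally, adding $h$ and returning to $T$ along $L_1$ is a translation of $\ZZ_p^J$. It
preserves $E_h$, hence also the non-empty set $\ZZ_p^J\setminus E_h$, and it increases $c$ by
1. This is a contradiction.
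\end{proof}

We will mostly use these facts in the following form.

\begin{corollary}\label{kill}
Let $K$ be a subgroup of $G$, and let $G=A\oplus B$, where $A$ is a direct sum $T\oplus A'$.
Suppose that $B-B$ contains a non-zero element of each axis $L_j$. Then neither $A$ nor $B$
has an $h$-colouring with $h\in K$.
\end{corollary}
\begin{proof}
Every non-zero residue \emph{mod} $p$ has a representative prime to $|G|$. By Lemma
\ref{replace}, $D(B)$ therefore contains all the axes. An $h$-colouring of $A$, restricted to
a translate of $T$, would contradict Proposition \ref{incomp}.

Let $T^*$ be as in Lemma \ref{weight}. Comparing Fourier transforms gives
$\chi_{T^*}*\chi_{A'}*\chi_B=1$. So the sum $T^*+A'$ is direct, it has $|A|$ elements, and its
zero-set contains $Z_A$. Hence $D(A)$ contains every $d\in K$ with $\wt(d)\ne1$.

Suppose that $c$ is an $h$-colouring of $B$. If $\wt(h)\ge2$, then Lemma \ref{replace} gives
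$c(b)=c(b)+1$. If $h\in L_i$, choose $j\ne i$ and $b,\tilde b\in B$ with
$0\ne b-\tilde b\in L_j$. Then $b+th-\tilde b$ has weight 2 for $t=1$ and for $t=2$, so
$c(\tilde b)-c(b)$ equals both 1 and 2. Neither case is possible.
\end{proof}

\section{Factorizations which are not quasi-periodic}

It remains to put pieces of all the axes into one complement. The simplest way is to use
different axes on different cosets of $K$. Such gluing of complements on layers was used for
non-spectral tiles by Kolountzakis and Matolcsi \cite{nspec} and by Farkas, Matolcsi and
M\'ora \cite{fmm}. Part (i) below extends the counterexample of Sands.

\begin{proposition}\label{layers}
Let $p\ge5$, $r\in\{2,3\}$ and $K=\ZZ_p^r$.
\begin{enumerate}[(i)]
\item If $K$ is the socle of $G$ and $G\ne K$, then $G$ is wild.
\item If $G'$ is wild and $|G'|$ is prime to $6p$, then $K\times G'$ is wild.
\end{enumerate}
\end{proposition}
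\begin{proof}
(i) A set $R$ of representatives of the cosets of $K$ has at least $p$ elements, so there is a
surjection $j:R\to\{1,\dots,r\}$. Put $A=T$ and $B=\bigcup_{z\in R}(z+L_{j(z)})$. Then
$G=A\oplus B$. All elements of prime order lie in $K$, so the factorization is wild by
Corollary \ref{kill}.

(ii) Let $G'=A'\oplus B'$ be wild. Then $|B'|\ne1$, hence $|B'|\ge5$. Choose a surjection
$j:B'\to\{1,\dots,r\}$ and put
$$
A=T\times A',\qquad B=\bigcup_{b\in B'}L_{j(b)}\times\{b\}.
$$
This is a factorization of $K\times G'$. An element $h$ of prime order lies in $K$ or in $G'$.
Corollary \ref{kill} excludes $h$-colourings in the first case. In the second case, an
$h$-colouring of $A$ or $B$ would restrict to $\{a\}\times A'$ (for any $a\in T$) or to
$\{0\}\times B'$. By \eqref{col} this would be an $h$-colouring for $A'\oplus B'$.
\end{proof}

For groups of square-free exponent we still need examples from which part (ii) can start. Here
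both factors must generate the group, and we use two copies of the construction at once. The
second factor is obtained from a subgroup by replacing some of its lines, as in
\cite{szabo,dinitz}.

\begin{proposition}\label{cross}
Let $p,p'\ge5$ be primes. The group $\ZZ_p^r\times\ZZ_{p'}^{r'}$ is wild in each of the
following cases:
\begin{enumerate}[(i)]
\item $p\ne p'$ and $r,r'\in\{2,3\}$;
\item $p=p'$, $r=2$ and $2\le r'\le5$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write the group as $K\times K'$, and mark with a prime the objects belonging to $K'$. Let
$A=T\times T'$. One complement of $A$ is $L=L_1\times L_1'$, whose points we denote by
$[x,y]:=(xe_1,ye_1')$.

By \emph{turning a row about $z\in L$ to $L_j$} we mean replacing $z+(L_1\setminus\{0\})$ by
$z+(L_j\setminus\{0\})$. Columns are turned in the same way, using $L_1'$ and $L_j'$. Since
$\chi_T*\chi_{L_j}=\chi_T*\chi_{L_1}$, and likewise in $K'$, these operations do not change
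the convolution with $\chi_A$. We may perform several of them together, provided that the
removed sets are pairwise disjoint. Indeed, the resulting function is then non-negative and
integer valued, and its convolution with $\chi_A$ is 1. So it is the indicator function of a
complement $B$ of $A$.

\vskip1ex\noindent\textbf{Case (i).}
Turn a row about $[0,0]$ to $L_2$ and a column about $[0,1]$ to $L_2'$. If $r=3$, also turn a
row about $[1,1]$ to $L_3$. If $r'=3$, also turn a column about $[1,0]$ to $L_3'$. Wherever a
turned row crosses a turned column, one of the two is turned about the crossing point. Hence
the removed sets are disjoint.

The set $B$ contains the new punctured lines and the points $[2,2]$, $[3,2]$, $[2,3]$. Thus
$B-B$ contains a non-zero element of every axis of $K$ and of $K'$. Each element of prime
order lies in $K$ or in $K'$, so the factorization is wild by Corollary \ref{kill}.

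\vskip1ex\noindent\textbf{Case (ii).}
Put $x_1=-1$, and $x_j=j-2$ for $2\le j\le r'$. These residues are distinct, as $r'\le5\le p$.
Turn a row about $[0,0]$ to $L_2$, and for each $j\ge2$ turn a column about $[x_j,0]$ to
$L_j'$. The removed sets are again disjoint, and $B$ contains the points
\begin{equation}\label{points}
(se_2,0)\quad\text{and}\quad(x_je_1,se_j')\qquad(s\ne0,\ 1\le j\le r').
\end{equation}
Taking differences and using the invariance of $D(B)$ under dilations, we get
\begin{equation}\label{diffs}
(xe_1,d')\in D(B),\quad (d,xe_1')\in D(B)\qquad
\text{if }x\ne0,\ \wt(d)=\wt(d')=2.
\end{equation}
We have to exclude $(h,h')$-colourings for all $(h,h')\ne(0,0)$. If $h=0$, this follows from
\eqref{points} and Corollary \ref{kill}, applied to $K'$. From now on let $h\ne0$.

\vskip1ex\noindent\emph{The factor $A$.}
Suppose that $c$ is an $(h,h')$-colouring of $T\times T'$. Let $a\in T\setminus E_h$, and take
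any $t$ with $a+th\notin T$. There is an $\tilde a\in T$ with $a+th-\tilde a=xe_1$, $x\ne0$.
Note that $t\ne0$, and that $\tilde a\notin E_h$ because $\tilde a-th=a-xe_1\notin T$.

Let $a',a''\in T'$ agree outside the coordinates 1 and $j$, for some $j\ge2$. Then $a'+th'$
and $a''+th'$ lie in the same coset of $L_1'+L_j'$. This coset contains $p$ points of $T'$, one
on each axis-parallel line. At least $p-4\ge1$ of them differ from both $a'+th'$ and $a''+th'$
in exactly two coordinates. If $\tilde a'$ is such a point, then \eqref{diffs} and Lemma
\ref{replace} give
\begin{equation}\label{fork}
c(a,a')+t=c(\tilde a,\tilde a')=c(a,a'')+t.
\end{equation}
Any two points of $T'$ are connected by a chain of such pairs $a',a''$. Hence $c(a,\cdot)$ is
constant for every $a\in T\setminus E_h$.

If $h'\ne0$, the same argument with the second half of \eqref{diffs} shows that $c(\cdot,a')$
is constant for every $a'$ in the non-empty set $T'\setminus E'_{h'}$. Then $c$ is constant on
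$(T\setminus E_h)\times T'$, which contradicts \eqref{fork}.

If $h'=0$, fix $a'\in T'$. We check that $c(\cdot,a')$ satisfies \eqref{axes}. For differences
in $L_2$ this holds because $L_2\times\{0\}\subset D(B)$. For non-zero differences in $L_1$ it
follows from \eqref{fork}, since $c(\tilde a,\cdot)$ is constant. As $r=2$ there are no other
axes, and we have contradicted Proposition \ref{incomp}.

\vskip1ex\noindent\emph{The factor $B$.}
Suppose that $c$ is an $(h,h')$-colouring of $B$. Replacing $T$ and $T'$ by the hyperplanes of
Lemma \ref{weight}, we see that $D(A)$ contains every pair in which neither component has
weight 1. If $(h,h')$ is such a pair, then $c(b)=c(b)+1$. So we may assume that $h$ or $h'$
has weight 1.

For $(d,d')=b-\tilde b\in B-B$, call $t\in\ZZ_p$ \emph{exceptional} if $d+th$ or $d'+th'$ has
weight 1. For all other $t$ we have $c(\tilde b)=c(b)+t$. As $p\ge5$, we reach a contradiction
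once we find a difference with at most three exceptional values. All the differences used
below are provided by \eqref{points}.
\begin{enumerate}[(a)]
\item If $h\notin L_1$, take $0\ne d\in L_1$ and $\wt(d')=2$. The number of exceptional values
is at most $\wt(h)+\min\{2,\wt(h')\}\le3$.
\item If $h\in L_1$ and $h'\notin L_1'$, take $\wt(d)=2$ and $0\ne d'\in L_1'$. The first
component gives at most one exceptional value, and the second at most two.
\item If $h\in L_1$ and $0\ne h'\in L_1'$, take $(d,d')=(e_2,e_2')$. Only $t=0$ is
exceptional.
\item If $h\in L_1$ and $h'=0$, take $(d,d')=(e_2,0)$. Only $t=0$ is exceptional.
\end{enumerate}
Thus neither factor has a colouring, and the factorization is wild.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{main}
Let $G$ be a non-trivial finite Abelian group of order prime to $6$. Every factorization of
$G$ is quasi-periodic if and only if $G$ has a cyclic Sylow subgroup, or $G$ is isomorphic to
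$\ZZ_p^2$ or $\ZZ_p^3$ for some prime $p$.
\end{theorem}
\begin{proof}
Sufficiency is given by Theorem \ref{cyclic} and Corollary \ref{cor:small}. For the converse,
assume that $G$ is not one of the listed groups. Its socle is then $S=\prod_p\ZZ_p^{r_p}$ with
every $r_p\ge2$. If $S$ is $\ZZ_p^2$ or $\ZZ_p^3$, then $G\ne S$ and Proposition
\ref{layers}(i) applies. In the remaining cases we show that $S$ is wild, which suffices by
Lemma \ref{larger}(i).

By Proposition \ref{cross}(ii), $\ZZ_p^n$ is wild for $4\le n\le7$, and by Lemma
\ref{larger}(ii) it is wild for all $n\ge4$. If some $r_p$ is at least 4, let $G'$ be the
product of all the groups $\ZZ_p^{r_p}$ with $r_p\ge4$. It is wild by Lemma \ref{larger}(ii).
Otherwise at least two primes divide $|S|$, and we let $G'$ be the product of two of the
groups $\ZZ_p^{r_p}$. It is wild by Proposition \ref{cross}(i). In both cases the remaining
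Sylow subgroups of $S$ have rank 2 or 3, and they can be adjoined one at a time by Proposition
\ref{layers}(ii).
\end{proof}

\begin{corollary}
Let $p\ge5$. The only non-cyclic finite Abelian $p$-groups in which Haj\'os's conjecture holds
are $\ZZ_p^2$ and $\ZZ_p^3$.
\end{corollary}

\begin{remark}
Theorem \ref{main} does not remain true without the assumption on $|G|$. For instance,
$\ZZ_2^n$ has no full rank factorization for $n\le9$ (see \cite{ov}), so it is not wild in this
range. Our counterexamples require a non-affine permutation of $\ZZ_p$, and none exists for
$p=2,3$. We have not determined which groups of order divisible by 2 or 3 and without cyclic
Sylow subgroups are wild.
\end{remark}

\end{document}
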